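# Almost-Fisher families: a change of origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Das, Sudakov and Vieira on families in which each set meets all but one, or all but two, of the other sets in exactly $\lambda$ elements. For a large family there is a point from which "intersection size $\lambda$" means "orthogonal", and we move the origin to that point. The same elementary lemmas then prove both theorems, with better bounds. In particular, we find the correct order of the error term in the first theorem.

## 1. Introduction

A family $\mathcal F$ of subsets of $[n]$ is *$k$-almost $\lambda$-Fisher* if, for every $F\in\mathcal F$, at most $k$ other members $F'$ satisfy $|F\cap F'|\ne\lambda$. Let $f(n,k,\lambda)$ be the largest size of such a family. If $\lambda>n$, then trivially $f(n,k,\lambda)\le k+1$. So we assume $0\le\lambda\le n$ and put
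$$\mu=\min\Big\{\lambda,\frac{n-\lambda}{3}\Big\}.$$

**Known results.** Vu [8] introduced the problem and proved $f(n,1,\lambda)\le 2n-2$ for $n\ge3$. Das, Sudakov and Vieira [1, Theorem 1.5] showed how the bound depends on $\lambda$:
$$f(n,1,\lambda)\le\max\{n+2,\ 8\mu+o(\lambda)\}.$$
Their proof gives an error term $O(\sqrt n\log n)$. They also proved [1, Theorem 1.6] that, for large $n$,
$$f(n,2,\lambda)\le 2n-2,\qquad f(n,2,\lambda)\le\tfrac13(5n+4\mu+7),$$
and that $f(n,2,\lambda)\le(\frac32+o(1))n$ when $\lambda=o(n)$. I know of no later proof or improvement of these two theorems.

**What is new.** We prove both in a stronger form.

**Theorem 1.** *For all $n\ge1$,*
$$f(n,1,\lambda)\le\max\{n+1,\ 8\mu+16\sqrt\mu\}.$$

**Theorem 2.** *There is an absolute constant $K$ such that, for all $n\ge15$:*

(i) $f(n,2,\lambda)\le 2n-2$;

(ii) $f(n,2,\lambda)\le\frac13(5n+4\mu-3)$;

(iii) $f(n,2,\lambda)\le\max\{\frac32(n+1),\ K\lambda\}$.

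Since $\mu\le\lambda$, these imply the statements of [1] quoted above. For $\lambda=o(n)$, part (iii) replaces the error $o(n)$ by a constant.

The main contribution is the simpler proof. For $k=1$, the argument of [1] proves three successive bounds, using the Plotkin bound repeatedly, a dyadic decomposition, convexity and a random choice. Here one dimension count (Lemma 6) replaces those estimates. For $k=2$, the argument of [1] classifies low-rank 4-cycles and 5-cycles and counts each type. Here no such classification is needed.

Sections 2–4 contain the complete proofs and use only basic linear algebra. Section 5 is not needed for them. It shows that the order $\sqrt\mu$ in Theorem 1 is optimal, determines $f(n,2,\lambda)$ asymptotically for $n/6\le\lambda\le n/4$, and reproves the remaining results of [1].

**Credit.** The auxiliary graph and the block-diagonal rank argument come from [8] and [1]. For edges of rank one, the structure in Lemma 5 appears in set language in [1]. The first sentence of Lemma 3 is standard (see [5]). The bound $2d$ in Lemma 6, and the decomposition behind it, are classical facts about vectors with non-positive inner products (see [7] and [3]). We prove all of these below.

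## 2. Centres

In Sections 2–4, $\mathcal F$ is a $k$-almost $\lambda$-Fisher family of size $m$, with $k\le2$. We identify sets with vectors in the *cube* $\{0,1\}^n$.

Let $G$ be the graph on $\mathcal F$ in which distinct $u,v$ are adjacent if $u\cdot v\neq\lambda$. It has maximum degree at most $k$, so it has an independent set of size at least $m/(k+1)$. The matrix
$$M=(u\cdot v-\lambda)_{u,v\in\mathcal F}$$
is block diagonal, with one block for each component $C$ of $G$. Let $r_C$ be the rank of that block. Since $M$ is a Gram matrix of vectors in $\mathbb R^n$ minus a matrix of rank at most one,
$$R:=\sum_C r_C=\operatorname{rank}M\le n+1.$$

Call $p\in\mathbb R^n$ a **centre** if $p\cdot p=\lambda$ and $p\cdot v=\lambda$ for all $v\in\mathcal F$. Call it **proper** if it is not in the cube. For a centre $p$,
$$(u-p)\cdot(v-p)=u\cdot v-\lambda\qquad(u,v\in\mathcal F).$$
Thus $M$ is the Gram matrix of the vectors $v-p$. In particular, the affine hull $A_C$ of $C\cup\{p\}$ has dimension $r_C$. The spaces $A_C$ are mutually orthogonal, so **any two of them meet only in $p$**.

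For a real vector $x$, let $x^*$ be obtained by replacing every coordinate outside $\{0,1\}$ by $\frac12$.

**Lemma 3.** *An $r$-dimensional affine subspace $A\subseteq\mathbb R^n$ contains at most $2^r$ cube points. If it contains exactly $2^r$, then for every $x\in A$ the point $x^*$ is the midpoint of two of them (possibly equal).*

*Proof.* Some $r$ of the coordinates, say $t_1,\dots,t_r$, parametrise $A$. This gives the bound.

If equality holds, every coordinate on $A$ is an affine function of $t$ that maps $\{0,1\}^r$ into $\{0,1\}$. Its linear coefficients are integers whose absolute values sum to at most 1, so it is one of $0$, $1$, $t_i$, $1-t_i$. Hence, if $x\in A$ has parameters $t$, then $x^*$ is the point of $A$ with parameters $t^*$. Rounding the halves in $t^*$ all down, or all up, gives the two cube points. ∎

**Lemma 4.** *At least one of the following holds.*

(a) *There is no centre, $R\le n+1$, and $|C|\le2^{r_C-1}$ for every component $C$.*

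(b) *There is a centre $p$ in the cube, $R\le n$, and $|C|\le 2^{r_C}-1$ for every component $C\ne\{p\}$.*

(c) *There is a proper centre $p$, $R\le n-1$, and every component has $r_C\ge1$ and $|C|\le2^{r_C}$.*

*Proof.* Suppose there is no centre. Given $c\in\ker M$, put $s=\sum c_v$ and $w=\sum c_vv$. The equation $Mc=0$ says that $w\cdot u=\lambda s$ for all $u\in\mathcal F$, and so $w\cdot w=\lambda s^2$. If $s\ne0$, then $w/s$ is a centre. Hence $s=0$, and then $w=0$. So every kernel vector of a block is an affine dependence among the points of its component. The affine hull of $C$ therefore has dimension at most $r_C-1$, and Lemma 3 gives (a).

If $p$ is a centre, then $R\le n$, and $A_C$ contains at most $2^{r_C}$ cube points. Suppose $p$ is in the cube. Then it is one of those points, and if it belongs to $\mathcal F$ it is isolated in $G$. This gives (b). If $p$ is proper, the vectors $v-p$ are nonzero and orthogonal to $p\neq0$. This gives (c). ∎

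For the rest of this section assume case (c), and put
$$U=\{j:p_j\notin\{0,1\}\},\qquad d=|U|\ge1.$$
Call a component **full** if $|C|=2^{r_C}$.

**Lemma 5.** *If at least two components are full, then $p=p^*$ and $d\le4\mu$. Moreover, every full component is then a pair $\{u,v\}$ with $u+v=2p$.*

*Proof.* By Lemma 3, $p^*\in A_C$ for every full $C$. Two such spaces meet only in $p$, so $p=p^*$. If $p$ has $a$ coordinates equal to 1, then $\lambda=p\cdot p=a+d/4$ and $n\ge a+d$. Hence $d/4\le\lambda$ and $3d/4\le n-\lambda$, that is, $d\le4\mu$.

By Lemma 3 again, a full component contains $u,v$ with $u-p=-(v-p)\ne0$. These two vertices are adjacent, and any other neighbour of one is a neighbour of both. As degrees are at most 2, the component is $\{u,v\}$ or a triangle. Its size is a power of 2, so it is $\{u,v\}$. ∎

**Lemma 6.** *Every independent set $I$ of $G$ has $|I|\le2d$. If $p=p^*$, then also $|I|\le d+n/\sqrt d$.*

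*Proof.* Let $y_v\in\mathbb R^U$ be the restriction of $v-p$ to $U$, and note that $y_v\ne0$. Let $Z_v=\{j\notin U:v_j\ne p_j\}$. For distinct $u,v\in I$, the equation $(u-p)\cdot(v-p)=0$ reads
$$y_u\cdot y_v=-|Z_u\cap Z_v|\le0.\tag{1}$$

Suppose $S\subseteq I$ is a minimal set whose vectors $y_v$ are linearly dependent. Write $\sum_{v\in S}c_vy_v=0$ with all $c_v\ne0$. By (1),
$$\Big\|\sum_{v\in S}|c_v|\,y_v\Big\|^2\le\Big\|\sum_{v\in S}c_vy_v\Big\|^2=0,$$
so we may take all $c_v>0$. Take the inner product of this relation with $y_u$, for $u\in I\setminus S$. By (1), we get $y_u\cdot y_v=0$ and $Z_u\cap Z_v=\emptyset$ for all $v\in S$.

Remove $S$ and repeat. This splits $I$ into minimal dependent sets $S_1,\dots,S_t$, where $t\ge0$, and a linearly independent remainder. The parts span mutually orthogonal subspaces of $\mathbb R^U$, and the span for $S_i$ has dimension $d_i=|S_i|-1\ge1$. The sets $W_i=\bigcup_{v\in S_i}Z_v$ are disjoint subsets of $[n]\setminus U$. Therefore
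$$|I|\le d+t,\qquad \sum_i d_i\le d,\qquad\sum_i|W_i|\le n-d.$$
In particular $t\le d$, so $|I|\le2d$.

If $p=p^*$, then $\|y_v\|^2=d/4$ for every $v$. Let $u\in S_i$ have the largest coefficient in the relation for $S_i$. The inner product of that relation with $y_u$ gives
$$\frac d4=\sum_{v\in S_i\setminus\{u\}}\frac{c_v}{c_u}\,|Z_u\cap Z_v|\le d_i|W_i|.$$
Thus $d_i+|W_i|\ge2\sqrt{d_i|W_i|}\ge\sqrt d$. Summing over $i$ gives $t\sqrt d\le n$. ∎

## 3. Proof of Theorem 1

Let $k=1$, so that every component has at most two vertices. In cases (a) and (b) of Lemma 4 we have $|C|\le r_C$, except for the possible component $\{p\}$ in (b). In both cases $m\le n+1$.

In case (c), a full component has $|C|=r_C+1$, and every other component has $|C|\le r_C$. Suppose $m>n$. Since $R\le n-1$, at least two components are full. By Lemma 5, $p=p^*$ and $d\le4\mu$.

Apply Lemma 6 to an independent set of size at least $m/2$. The first bound gives $n<m\le4d$. The second then gives
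$$m\le2d+\frac{2n}{\sqrt d}\le2d+8\sqrt d\le8\mu+16\sqrt\mu.\qquad∎$$

## 4. Proof of Theorem 2

Let $k=2$. Every component is a path or a cycle. A kernel vector of its block is determined by its first two entries, because the row of each vertex determines the entry at the next vertex. So
$$|C|\le r_C+2.\tag{2}$$
Call a component with $r_C\ge1$ **heavy** if $|C|>\frac32r_C$. By (2) and $|C|\le2^{r_C}$, a heavy component has
$$(|C|,r_C)\in\{(2,1),\ (4,2),\ (5,3)\}.\tag{3}$$

**Cases (a) and (b).** In case (a), Lemma 4 excludes all three possibilities. In case (b) it excludes the first two, and we now exclude the third.

In case (b), the nonzero entries of the vectors $v-p$ in any one coordinate are equal. So $u,v$ are adjacent exactly when the supports of $u-p$ and $v-p$ meet. A component $C$ with five vertices has no triangle, so each of its edges $uv$ has a coordinate in which only $u-p$ and $v-p$ are nonzero. A relation $\sum_{v\in C}c_v(v-p)=0$ must then have $c_u=-c_v$ along every edge. Such relations form a space of dimension at most 1, so $r_C\ge4$.

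Thus in both cases no component is heavy, and $m\le\frac32(n+1)$. For $n\ge15$ this implies (i), (ii) and (iii). From now on assume case (c), so that $R\le n-1$.

**(i)** By (3), every component has $|C|\le2r_C$. Hence $m\le2n-2$.

**(ii)** By (3), the quantity $3|C|-5r_C$ is positive only for the full components. It equals 1 for type $(2,1)$ and 2 for type $(4,2)$. If at most one component is full, then $3m\le5(n-1)+2$.

Otherwise, by Lemma 5, the full components are pairs $\{u,v\}$ with $u+v=2p$. Their differences $u-v$ are nonzero, mutually orthogonal and supported on $U$. So there are at most $d\le4\mu$ of them, and $3m\le5(n-1)+4\mu$. In either case $3m\le5n+4\mu-3$.

**(iii)** If at most one component is heavy, then (3) gives $m\le\frac32(n-1)+1$.

Otherwise let $C,C'$ be two heavy components. By (3), $|C|>2^{r_C-1}$, so by Lemma 3 the points of $C$ affinely span $A_C$. The same holds for $C'$. Choose affine bases $B\subseteq C$ and $B'\subseteq C'$; each has at most four points. Since $A_C\cap A_{C'}=\{p\}$, the linear system
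$$\sum_{u\in B}a_uu=\sum_{v\in B'}b_vv,\qquad\sum_{u\in B}a_u=\sum_{v\in B'}b_v=1$$
has a unique solution, and this solution satisfies $\sum a_uu=p$.

The system has at most 8 unknowns, and its coefficients lie in $\{0,\pm1\}$. Apply Cramer's rule to a nonsingular square subsystem. It shows that the $a_u$, and hence the coordinates of $p$, have a common denominator at most $8!$. So $|p_j|\ge1/8!$ for all $j\in U$, and $\lambda=p\cdot p\ge d/(8!)^2$. Lemma 6, applied to an independent set of size at least $m/3$, gives
$$m\le6d\le6(8!)^2\lambda.\qquad∎$$

We have not tried to optimise $K$. The proof in [1] also gives the explicit estimate $\frac32n+3\lambda+\frac12\sqrt{\lambda n}+90$. Part (iii) improves this for $\lambda\le n/K$, but not for all $\lambda$.

## 5. Complements

The constructions below use two published facts. For every prime $q\equiv3\pmod4$ there is a Hadamard matrix of order $q+1$ (Paley [6]) and one of order $q(q+1)$ (Scarpis; see [2, Corollary 1]). Also, the order of a Hadamard matrix can be doubled by taking a tensor product with one of order 2.

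### 5.1 The error term in Theorem 1 has the right order

For $n=8\lambda$ we have $\mu=\lambda$, so Theorem 1 gives the upper bound $8\lambda+16\sqrt\lambda$.

**Proposition 7.** *For infinitely many $\lambda$, we have $f(8\lambda,1,\lambda)>8\lambda+\sqrt{2\lambda}$.*

*Proof.* Let $q\equiv3\pmod4$ be prime, and put $h=2(q+1)$ and $\lambda=qh$. Normalised Hadamard matrices of orders $4$, $\lambda$, $h$ and $q+1$ provide:

- orthogonal vectors $e_0,\dots,e_3\in\{\pm1\}^4$, with $e_0=(1,1,1,1)$;
- orthogonal vectors $g_1,\dots,g_\lambda\in\{\pm1\}^\lambda$;
- orthogonal vectors $b_1,\dots,b_{h-1}\in\{\pm1\}^h$, each with coordinate sum zero;
- vectors $a_0,\dots,a_q\in\{\pm1\}^q$ with pairwise inner products $-1$ (delete the all-ones column).

Consider the sets of positive coordinates of the vectors
$$\pm e_s\otimes g_\ell\quad(s=1,2,3)\qquad\text{and}\qquad e_0\otimes a_i\otimes b_j.$$
All these vectors have $4\lambda$ coordinates with sum zero. So two of them with inner product $x$ give sets that meet in $\lambda+x/4$ points. Hence distinct sets meet in $\lambda$ points, with two exceptions. Opposite vectors give disjoint sets, and two sets of the second kind with the same $j$ meet in $\lambda-h$ points.

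For each $j$, add $h$ new points to all sets of the second kind with index $j$. This removes the second exception. Then, for each set $F$ of the second kind, also include $F\cup\{w_F\}$, where $w_F$ is a new point.

The resulting family is 1-almost $\lambda$-Fisher. It uses $4\lambda+(h-1)(h+q+1)\le8\lambda$ points, and its size is
$$6\lambda+2(q+1)(h-1)=8\lambda+2(q+1)>8\lambda+\sqrt{2\lambda}.\qquad∎$$

### 5.2 Sharp asymptotics for $k=2$ in a range of $\lambda$

The authors of [1] expected that their bound $\frac13(5n+4\mu+7)$ is not tight. Lemma 6 confirms this.

**Proposition 8.** *For $n\ge15$,*
$$f(n,2,\lambda)\le\max\{\tfrac53n,\ n+4\mu+6\sqrt\mu\}.$$
*For $n/6\le\lambda\le n/4$, we have $f(n,2,\lambda)=n+4\lambda+o(n)$.*

*Proof.* Suppose $m>\frac53n$. By Section 4, we are in case (c) and at least two components are full. So $p=p^*$ and $d\le4\mu$.

Each component $C$ has an independent set of size at least $|C|-r_C$. Indeed, this number is at most 2 by (2), and it is at most 1 when $|C|\le3$ by Lemma 4(c). So $G$ has an independent set of size at least $m-n>\frac23n$. Lemma 6 gives first $n<3d$, and then
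$$m-n\le d+3\sqrt d\le4\mu+6\sqrt\mu.$$

Now let $n/6\le\lambda\le n/4$. Then $\mu=\lambda$ and $n+4\lambda\ge\frac53n$, so only the lower bound remains. By Paley's theorem and the prime number theorem for progressions, there is a Hadamard matrix of order $4\nu$ with $\lambda-o(n)\le\nu\le\lambda$. After normalisation, its nonconstant rows give $4\nu-1$ complementary pairs of sets. Sets from different pairs meet in $\nu$ points.

Add $\lambda-\nu$ common points to all these sets. This leaves $n-\lambda-3\nu$ unused points, and for large $n$ this number lies between $0$ and $4\nu-1$. For each unused point $w$, choose a different pair, take one set $F$ from it, and also include $F\cup\{w\}$. The resulting family is 2-almost $\lambda$-Fisher and has size $n+5\nu-\lambda-2=n+4\lambda-o(n)$. ∎

### 5.3 General $k$

Corollary 1.7 of [1] follows from Theorem 2 exactly as in [1], by an argument of Lovász [4]. Colour $G$ with $\lceil(k+1)/3\rceil$ colours so that the number of monochromatic edges is least. Each vertex then has at most two neighbours of its own colour. Hence $f(n,k,\lambda)\le\lceil(k+1)/3\rceil\,f(n,2,\lambda)$.

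The remaining theorem of [1] concerns $\lambda=0$. We keep its reduction to down-sets and to a multigraph, and replace the rest by one second-moment computation.

**Proposition 9** ([1, Theorem 1.4]). *For $k\ge1$, we have $f(n,k,0)\le\frac nk\lfloor k^2/4\rfloor+n+1$.*

*Proof.* Replacing a member by a subset that is not in the family preserves the hypothesis. So we may assume that the family is closed under taking subsets. Let $\mathcal E$ consist of its members of size at least 2, and put $e=|\mathcal E|$. It suffices to prove $ke\le n\lfloor k^2/4\rfloor$.

Choose independently a uniformly random pair inside each $F\in\mathcal E$. Let $D_x$ be the number of chosen pairs containing $x$, counted with multiplicity. Then $\sum_xD_x=2e$ and
$$\mathbb E\sum_xD_x^2=\sum_{F\in\mathcal E}S_F,\qquad\text{where}\quad S_F=2+\sum_{F'\in\mathcal E\setminus\{F\}}\frac{4|F\cap F'|}{|F||F'|}.$$
Since $F$ meets its own singletons, the last sum has at most $k-|F|$ nonzero terms. Each term is at most 1, except that a pair and a triple containing it give $\frac43$. Two triples sharing a pair give $\frac89$. Let $t_P$ be the number of triples of $\mathcal E$ containing the pair $P$. We obtain the following bounds.

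- If $|F|\ge4$, or $F$ is a pair with $t_F=0$, then $S_F\le k$.
- If $T$ is a triple, then $S_T\le k-\frac19\sum_{P\subset T}(t_P-1)$, where $P$ runs over its three pairs.
- If $P$ is a pair with $t_P\ge1$, then $S_P\le k-1+t_P/3$. Indeed, a triple $P\cup\{w\}$ meets $\{w\}$ as well as every set that $P$ meets, so $P$ meets at most $k-1$ other members.

Adding these bounds gives
$$\sum_FS_F\le ke-\frac19\sum_{P:\,t_P\ge1}(t_P^2-4t_P+9)\le ke.$$
Finally, each $D_x$ is an integer, so
$$0\le\mathbb E\sum_x\big(D_x-\lfloor k/2\rfloor\big)\big(D_x-\lceil k/2\rceil\big)\le ke-2ke+n\lfloor k^2/4\rfloor.\qquad∎$$
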